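# Freeze or be hard: a complexity trichotomy for games with dynamic control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avni, Ghorpade and Guha asked which mechanisms make pawn games tractable, and what happens for parity and quantitative objectives. We answer this for all finite-state local mechanisms when pawns are shared between vertices, and for all player-symmetric ones when they are not. Either the changes of state never affect the winner, or the problem is PSPACE-complete, or it is EXPTIME-complete. As applications, we solve optional-grabbing parity and mean-payoff games with one vertex per pawn, and prove that two-player reachability switching games are EXPTIME-complete.

## 1. Previous results

Avni, Ghorpade and Guha [AGG] analyse four mechanisms separately, for reachability objectives. Write OVPP for one vertex per pawn and MVPP for multiple vertices per pawn. They prove:

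- Optional grabbing is in P for OVPP and EXPTIME-complete for MVPP.
- For MVPP, always grabbing is EXPTIME-complete and grabbing-or-giving is in P.
- $k$-grabbing is in P for OVPP, NP-hard and in PSPACE for MVPP, and PSPACE-complete with overlapping ownership.

They ask which properties of a mechanism give low complexity, what happens for richer objectives, and what the complexity of MVPP $k$-grabbing is.

In a related model, Fearnley, Gairing, Mnich and Savani [FGMS] proved that two-player reachability switching games (two-player ARRIVAL) are PSPACE-hard and in EXPTIME, and left the gap open.

The programme of classifying games by the finite gadgets they contain comes from motion planning [DHL, ADHL]. Its classifications concern special families, such as reversible deterministic gadgets. I know of no classification covering the mechanisms below, and no later solution of the open problems just listed. I could not consult the literature, so attributions are from memory.

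We use the following published facts.

1. Finite parity and mean-payoff games are positionally determined and solvable in NP ∩ coNP (Emerson–Jutla; Mostowski; Ehrenfeucht–Mycielski; Zwick–Paterson). Parity games with $N$ vertices and $d$ priorities are solvable in time $N^{O(d)}$ (McNaughton; Zielonka) and in quasipolynomial time (Calude et al.). Mean-payoff games are solvable in pseudopolynomial time (Zwick–Paterson).
2. Truth of quantified CNF formulas (QBF) is PSPACE-complete.
3. The following game $G_6$ is EXPTIME-complete [SC]. We are given a CNF formula $F$, a partition $X_1,X_2$ of its variables, and an initial assignment. The players alternate, and Player $i$ either passes or flips one variable of $X_i$. Player 1 wins if $F$ ever becomes true.

## 2. Model and new results

### Mechanisms and games

Write $-i$ for the opponent of Player $i$.

A **mechanism** $M=(Q,I,O,\delta)$ has finite nonempty sets of states, inputs and exits. For $q\in Q$ and $a\in I$, the formula $\delta(q,a)$ is built from atoms in $O\times Q$ using $\vee$ and $\wedge$. Player 1 resolves each $\vee$ and Player 2 each $\wedge$, producing an *outcome* $(x,q')$.

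Write $(q,a)\models U$ if Player 1 can force the outcome into $U\subseteq O\times Q$. Otherwise Player 2 can force it outside $U$.

An **$M$-game** has finitely many pawns, each with an arbitrary given initial state, and a finite vertex set $V$. There are two kinds of vertices.

- An *ordinary vertex* belongs to a fixed player, who chooses a successor.
- A *call vertex* specifies a pawn $p$, an input $a$ and a map $s:O\to V$. If $p$ is in state $q$, the players resolve $\delta(q,a)$. On outcome $(x,q')$, the pawn takes state $q'$ and the token moves to $s(x)$.

General games are called **shared**; they are the analogue of MVPP. A game is **private** if all calls of a pawn $p$ use the same map $s_p$; this is the analogue of OVPP. In all decision problems, $M$ is fixed and the input is a game with a start vertex.

In a *parity* game, vertices have positive integer priorities, and Player 1 wins if the largest one seen infinitely often is even. Two absorbing *terminals* $\top,\bot$ have priorities 2 and 1. A *reachability* game is a parity game in which every vertex except $\top$ has priority 1. In a *mean-payoff* game, vertices have binary integer weights, and Player 1 wins if the lower limit of the averages is nonnegative. This also includes reachability.

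The **frozen game** has the same rules, except that states are never updated. Expanding the formulas turns it into an ordinary game of linear size. Auxiliary vertices get priority 1 or weight 0, and all steps are padded to equal length.

The mechanism is **symmetric** if exchanging $\vee$ and $\wedge$ gives the same mechanism up to permutations of $Q,I,O$. Every deterministic mechanism is symmetric.

### Examples

*Optional grabbing.* Take $Q=I=O=\{1,2\}$, recording the pawn's controller, the previous mover and the next mover. Put
$$\delta(1,1)=(1,1)\wedge(2,2),\qquad \delta(2,2)=(1,1)\vee(2,2),\qquad \delta(q,a)=(q,q)\ \text{ if }q\ne a.$$
Grabs of pawns away from the token are handled in Section 8.

*Control rules.* Any finite-state rule for who controls a vertex with successors $L,R$ is a mechanism. For example, *alternating control* has one input, with $\delta(1)=(L,2)\vee(R,2)$ and $\delta(2)=(L,1)\wedge(R,1)$.

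*The switch* of [FGMS] has one input, $Q=O=\{0,1\}$, and $\delta(q)=(q,1-q)$.

### The essential graph

For $U\subseteq O\times Q$, put $U_x=\{q:(x,q)\in U\}$. Let $\mathcal T$ be the least family of subsets of $Q$ such that:

- it contains $\emptyset$ and $Q$ and is closed under union and intersection;
- it contains $\{q:(q,a)\models U\}$ whenever $a\in I$ and all $U_x$ belong to $\mathcal T$.

Write $q\le q'$ if every member of $\mathcal T$ containing $q$ contains $q'$. This is a form of the alternating simulation of Alur, Henzinger, Kupferman and Vardi. Call the equivalence classes of this preorder *classes*.

Since $\mathcal T$ is closed under union and intersection, it consists of exactly the up-sets of $\le$. Call $U\subseteq O\times Q$ an up-set if every $U_x$ is one. By definition,
$$U\text{ an up-set},\quad q\le q',\quad (q,a)\models U\quad\Longrightarrow\quad(q',a)\models U. \tag{1}$$

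The **essential graph** $\Gamma(M)$ has the classes as vertices. For $C\ne D$, it has an edge $C\to D$ if there are $a,x$ and up-sets $U\subset U'$ such that
$$U'\setminus U=\{x\}\times D,\qquad (q,a)\not\models U,\qquad (q,a)\models U'\qquad(q\in C). \tag{2}$$
This graph is computable from $M$.

**Theorem 1 (shared pawns).** *Let $M$ be any mechanism, and let the objective be reachability, parity or mean payoff.*

1. *If $\Gamma(M)$ has no edges, every $M$-game has the same winner as its frozen game.*
2. *If $\Gamma(M)$ has an edge but no cycle, solving $M$-games is PSPACE-complete.*
3. *If $\Gamma(M)$ has a cycle, solving $M$-games is EXPTIME-complete.*

### Private pawns

For $r:O\to\mathbb R\cup\{-\infty\}$, let $\mathrm{val}_r(q,a)$ be the value of $\delta(q,a)$ when the atom $(x,q')$ is worth $r(x)$, with $\vee=\max$ and $\wedge=\min$. Consider the requirement:

> (∗) At $(q,a)$, Player 1 can force an outcome $(x,q')$ such that $r(x)\ge \mathrm{val}_r(q,a)$, and $\mathrm{val}_r(q',b)\ge \mathrm{val}_r(q,b)$ for all inputs $b$.

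Call $M$:

- **stable** if (∗) always holds;
- **durable** if (∗) holds whenever $r$ is $\{0,1\}$-valued and $\mathrm{val}_r(q,a)=1$;
- **forward stable** if (∗) always holds when restricted to inputs $b$ with $\mathrm{val}_r(q,b)>r(x)$.

These are finite checks, because only the ordering induced by $r$ matters. For symmetric $M$, each property implies its mirror image for Player 2.

Say that $M$ **freezes** for an objective if every private $M$-game with that objective has the same winner as its frozen game.

**Theorem 2 (private pawns).** *Let $M$ be symmetric. For reachability, and likewise for parity, either $M$ freezes, or solving private $M$-games is PSPACE-complete, or it is EXPTIME-complete. More precisely:*

*(a) If $M$ does not freeze for parity, the parity problem is EXPTIME-complete when $\Gamma(M)$ has a cycle, and PSPACE-complete otherwise.*

*(b) $M$ freezes for reachability if and only if it is durable and forward stable. If it does not freeze, the reachability problem is EXPTIME-complete when $\Gamma(M)$ has a cycle and a reachability 2-fuse (Section 5) exists. It is PSPACE-complete otherwise. Such a fuse exists whenever $M$ is not durable.*

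*(c) If $M$ is stable, it freezes for parity and mean payoff.*

**Theorem 3 (specific problems).**

*(a) OVPP optional-grabbing parity and mean-payoff games reduce to ordinary games of linear size. Both problems are in NP ∩ coNP, and the parity problem is solvable in quasipolynomial time.*

*(b) Two-player reachability switching games are EXPTIME-complete. So are private reachability games with alternating control.*

*(c) MVPP $k$-grabbing reachability games are PSPACE-complete.*

## 3. Upper bounds

**Lemma 4.** *There is a mechanism $M'$ whose states are the classes of $M$ and whose state changes all follow edges of $\Gamma(M)$, such that replacing $M$ by $M'$ preserves the winner of every game and every frozen game.*

*Proof.* Fix a class $C$, a state $q\in C$ and an input $a$. Define
$$\delta'(C,a)=\bigvee_U\ \bigwedge_{(x,D)}(x,D).$$
Here $U$ ranges over the inclusion-minimal up-sets with $(q,a)\models U$, and $(x,D)$ ranges over the pairs for which $D$ is a minimal class of $U_x$.

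Removing such a block $\{x\}\times D$ from $U$ leaves an up-set that Player 1 cannot force. Hence $D=C$, or $C\to D$ is an edge. Also, $\delta'(C,a)$ and $\delta(q,a)$ let Player 1 force the same up-sets. In particular, they let him force the same sets of exits, so the frozen games have the same winner.

Suppose Player 1 wins one of the two unfrozen games. Call it the virtual game, and call the other one real. He plays the real game while maintaining a virtual play that follows his winning strategy and has the same vertices. He also keeps each pawn's real class at least as high as its virtual class.

At a call, let $A$ be the set of outcomes allowed by his virtual strategy. By (1), he can force the real outcome into the upward closure of $A$. He then continues the virtual play with an outcome in $A$ below the real one. This preserves the invariant, so he wins the real game. ∎

**Lemma 5.** *For all three objectives, solving $M$-games is in EXPTIME. It is in PSPACE if $\Gamma(M)$ is acyclic. Theorem 1(1) holds.*

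*Proof.* The configuration graph has exponential size and at most $|V|+1$ priorities, so fact 1 gives EXPTIME.

If $\Gamma(M)$ has no edges, $M'$ never changes state, and Lemma 4 gives Theorem 1(1).

If $\Gamma(M)$ is acyclic, each pawn of an $M'$-game changes state at most $|Q|$ times. Compute the winning vertices for a given vector of states recursively. Evaluate each state-changing outcome by a recursive call, and replace it by the winner's terminal. Then solve the remaining ordinary game. This is correct because the objectives ignore finite prefixes. The recursion has polynomial depth and uses polynomial space per level. ∎

## 4. Lower bounds for shared pawns

A *fragment* is a game with designated entries, in which some edges may lead to an external exit. Different copies of a fragment use different pawns. A player can **secure** an event if he can force that either the event happens or he wins without leaving the part of the game under discussion. All connecting vertices that we add have priority 1.

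Every up-set $T\subseteq Q$ has a **test**: a constant-size tree, with terminal leaves and calls to one pawn, that Player 1 wins exactly when the pawn starts in $T$. This follows by induction on the definition of $\mathcal T$. Unions are Player 1 vertices, intersections are Player 2 vertices, and the remaining operation is a call.

Fix an edge $e:C\to D$ with witnesses $a,x,U,U'$ as in (2). The *$e$-check for exit $y$* works as follows. Player 1 may start the test for $U_y$. If he declines, Player 2 may start the test for $U'_y$. If both decline, play continues.

**Lemma 6.** *Call a pawn in $C$ with input $a$, and follow each exit by its $e$-check. Each player can secure that play continues with the pawn in $D$.*

*Proof.* Player 1 forces an outcome in $U'$ and starts his test if the outcome is in $U$. He wins any test that is started.

Player 2 forces an outcome outside $U$ and starts her test if the outcome is outside $U'$. She wins any test that is started.

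Under either strategy, play continues only after an outcome in $U'\setminus U=\{x\}\times D$. ∎

An **$i$-flag** is a fragment with entries *set* and *check* and one exit. From its initial states, it must satisfy:

- **(F1)** From *check*, Player $-i$ can win without exiting.
- **(F2)** From *set*, Player $-i$ can secure exiting.
- **(F3)** From *set*, Player $i$ can secure exiting with states from which he can win from *check* without exiting.

**Lemma 7.** *If a 1-flag or a 2-flag exists, solving $M$-games is PSPACE-hard. The reduction produces private games if the flag is private, and reachability games if the flag is a reachability fragment.*

*Proof.* Given a QBF and an $i$-flag, let Player $i$ be the existential player. Take one copy of the flag for each literal. For each variable in order, its quantifier's player chooses a literal, and the token traverses that literal's flag from *set*. Then Player $-i$ chooses a clause, Player $i$ chooses a literal in it, and the token enters that literal's *check*.

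If the QBF is true, Player $i$ wins by (F3). If it is false, Player $-i$ wins by (F2) and (F1). Since PSPACE is closed under complement, either value of $i$ suffices. ∎

Call a game **almost private** if it consists of a private main part and a *tail*. The tail is acyclic apart from terminal loops, has no edges back to the main part, and may call any pawn with any successor map.

**Lemma 8.** *If $\Gamma(M)$ has a cycle, almost private reachability games are EXPTIME-hard.*

*Proof.* Take a simple cycle $C_0\to\dots\to C_{m-1}\to C_0$, where $m\ge2$ and indices are taken modulo $m$. A *bank* consists of pawns $p_0,\dots,p_{m-1}$. It is in *phase* $j$ if each $p_h$ is in $C_{h+j}$.

*Reading a phase.* In the test $T_j$, Player 2 chooses $h$, and $p_h$ is tested for the up-set generated by $C_{h+j}$. If the bank is in phase $j+d$, Player 1 wins exactly when $C_h\le C_{h+d}$ for all $h$. These inequalities give
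$$C_h\le C_{h+d}\le\dots\le C_{h+md}=C_h,$$
so they hold exactly when $d\equiv0$.

We can therefore *branch on the phase*. Player 1 announces $j$, and Player 2 either starts $T_j$ or accepts the $j$-th continuation. Each player can secure the correct continuation with no state changed.

*Advancing a phase.* A *register* consists of two banks $A,B$ in the same phase $j$. For each pawn $p_h$ of $A$ in turn, do the following.

1. Branch on the phase $j$ of $B$. Call $p_h$ with the input witnessing the edge $e:C_{h+j}\to C_{h+j+1}$.
2. Let exit $y$ lead to a vertex depending only on $p_h$ and $y$.
3. Branch on the phase of $B$ again, which recovers $e$. Run the $e$-check for $y$, and merge the continuations.

Then advance $B$ in the same way, reading $j$ from the phase $j+1$ of $A$. By Lemma 6, each player can secure that both banks end in phase $j+1$. Put all tests in the tail. Step 2 makes the remaining calls private.

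*Simulating $G_6$.* Give each variable a register, with phase 0 meaning false and phase 1 meaning true. To flip the variable, advance its register and branch on the phase, looping back until the phase is 0 or 1.

Before each turn, Player 1 may claim that $F$ is true. In that case Player 2 chooses a clause, Player 1 chooses a literal in it, and the corresponding phase is tested. Otherwise the player whose turn it is passes or flips one of his variables. Each variable belongs to one player, so its flip routine has a single continuation, namely the other player's turn.

The resulting game is almost private and has polynomial size. Each player can secure a faithful simulation of every turn. Player 1 wins exactly the true claims, and Player 2 wins an infinite simulation. Thus the winner is the same as in $G_6$. ∎

**Proof of Theorem 1.** By Lemmas 5, 7 and 8, it remains to build a reachability flag from an edge $C\to D$. Start a pawn in $C$, and let *set* be the construction of Lemma 6.

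If $D\not\le C$, let *check* test the up-set generated by $D$; this gives a 1-flag. Otherwise $C\not\le D$, and testing the up-set generated by $C$ gives a 2-flag. ∎

## 5. Building memory from private pawns

The difficulty with a private pawn is that its exit does not reveal where the call came from. Flags can recover this information. Throughout Sections 5–7, all fragments are private. The constructions in Lemmas 9 and 10 preserve reachability objectives.

**Lemma 9.** *If a 1-flag and a 2-flag exist and $\Gamma(M)$ has a cycle, private games are EXPTIME-hard.*

*Proof.* Take a game from Lemma 8. List the call vertices of its tail in topological order as $c_1,\dots,c_n$. Give each $c_k$ a fresh 1-flag and a fresh 2-flag. Just before executing $c_k$, traverse both flags from *set*. We then say that $c_k$ is *marked*.

We can branch on whether $c_k$ is marked. Player 1 announces the answer, and Player 2 accepts or challenges. A challenge to "marked" enters *check* of the 1-flag. A challenge to "unmarked" enters *check* of the 2-flag.

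Each player uses (F3) when setting his own flags and (F2) when setting the opponent's. By (F1) and (F3), Player 1 can then win any challenge to a true announcement. Likewise, Player 2 can win by challenging any false one. So each player can secure the correct branch.

Now send exit $x$ of every call of an original pawn $p$ to one common dispatcher for $(p,x)$. The dispatcher inspects $c_n,\dots,c_1$ in that order. At the first marked call, it goes to that call's original $x$-successor. If none is marked, it goes to the $x$-successor of $p$ in the main part.

The tail is acyclic and never returns to the main part. Hence the dispatcher selects the correct successor, and no flag is set twice. The new game is private, has polynomial size, and has the same winner. ∎

We obtain flags from two much weaker objects.

An **$i$-reversal** is a private game with vertices $u,v$ such that, from the same initial states:

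- Player $i$ wins from $v$;
- Player $-i$ wins from $u$;
- from $v$, Player $-i$ can secure a visit to $u$.

Next, consider repeated traversals of a fragment with one entry and one exit, with states retained between traversals. Player $i$ *survives* $k$ traversals if he can secure completion of the $k$-th. The fragment is an **$i$-fuse** if he survives one traversal but not arbitrarily many. Its *capacity* is the largest number $k$ that he survives. By determinacy, the opponent can win during one of the first $k+1$ traversals.

**Lemma 10.**

1. *An $i$-reversal yields an $i$-flag.*
2. *An $i$-flag yields a $(-i)$-fuse.*
3. *A 1-fuse and a 2-fuse together yield both a 1-reversal and a 2-reversal.*

*Proof.* (1) Redirect all edges into $u$ to a new vertex of Player $-i$, who may proceed to $u$ or *leave*. Take two copies $G_1,G_2$ of the result and connect them as follows:

- *set* is $v_1$, and *check* is $v_2$;
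- leaving $G_2$ leads to $u_1$;
- leaving $G_1$ leads to a vertex $d$ of Player $i$, who chooses between $u_2$ and the flag's exit.

For (F1), Player $-i$ secures leaving $G_2$. He then wins from $u_1$ in the untouched copy $G_1$, never leaving it.

For (F2), he secures leaving $G_1$. At $d$, the play either exits or enters the untouched copy $G_2$ at $u_2$, where he wins.

For (F3), Player $i$ follows his winning strategy from $v$ separately in each copy. On the first visit to $d$ he exits. After *check* is entered, he always chooses $u_2$ at $d$.

Each copy is suspended on arrival at $u$ and later resumed at $u$. The play therefore interleaves two plays consistent with his winning strategy, at least one of them infinite. Its largest recurring priority is the largest recurring priority of one of these infinite plays. So he wins.

(2) Add an entry at which Player $i$ chooses *set* or *check*. Player $-i$ survives once, by (F1) and (F2). He does not survive twice, by (F3).

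(3) Let the capacities be $k_1,k_2$, and put $K=k_1k_2$. Build a fragment $F_i$ with entry $e_i$, where Player $i$ chooses among $K/k_i$ copies of the $i$-fuse. Merge their exits.

Player $i$ survives $K$ traversals of $F_i$ by using each copy $k_i$ times. His opponent, playing separately in each copy, can win during one of the first $K+1$ traversals, by the pigeonhole principle.

Connect the exit of each $F_i$ to $e_{-i}$. Starting at $e_i$, traversal $K+1$ of $F_i$ is preceded by only $K$ traversals of $F_{-i}$. Hence Player $-i$ wins from $e_i$, for both values of $i$. But from $e_i$, Player $i$ can secure a visit to $e_{-i}$. This gives both reversals. ∎

The next lemma shows that any discrepancy between a game and its frozen game produces one of these objects. The induction on the largest priority is in the style of McNaughton and Zielonka.

**Lemma 11.** *Suppose Player 1 loses some private parity game but wins its frozen game. Then a 2-reversal or a 1-fuse exists. If the game is a reachability game, a reachability 2-reversal exists.*

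*Proof.* Assume that neither object exists. Every statement about winning from a vertex refers to the initial states. We first establish a rule.

> **Cut rule.** If Player 1 wins from every vertex of $Y$, and can secure a visit to $Y$ from $v$, then he wins from $v$.

To prove it, replace the vertices of $Y$ by $\top$ one at a time. Those not yet replaced remain winning for him. If replacing $u$ made some vertex newly winning, that vertex and $u$ would form a 2-reversal. So no replacement changes a winner, and the rule follows.

We now show, by induction on the number of nonterminal vertices, that if Player 1 wins frozen $G$ from $v$, then he wins $G$ from $v$. This is trivial if there are no such vertices. Otherwise, let $z$ be a nonterminal vertex of largest priority.

Suppose he loses frozen $G$ from $z$. Then his frozen winning strategy from $v$ avoids $z$. Replace $z$ by $\bot$ and apply induction.

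Suppose instead that he wins frozen $G$ from $z$. Replacing $z$ by $\top$ and applying induction shows that he can secure a visit to $z$ from $v$. By the cut rule, it suffices to show that he wins $G$ from $z$.

Form $H$ by keeping $z$ but redirecting all edges into it. They go to $\top$ if its priority is even, and to $\bot$ if it is odd. Player 1 wins frozen $H$ from $z$. This is immediate in the even case. In the odd case, a positional winning strategy in frozen $G$ cannot allow a return to $z$, since Player 2 could repeat that cycle.

He can therefore force the first step from $z$ into the set $Y$ of other vertices from which he wins frozen $H$. Since $z$ has no incoming edges in $H$, we can delete it and apply induction to see that he wins $H$ from every vertex of $Y$. By the cut rule, he wins $H$ from $z$.

If the priority of $z$ is odd, the same strategy wins $G$. Only this case occurs for reachability, and we have not yet used the absence of fuses. This proves the last assertion of the lemma.

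If the priority is even, view $G$ as a fragment with entry $z$ that exits on returning to $z$. Player 1 survives one traversal. As there is no 1-fuse, he survives every finite number.

Let $S_k$ be the set of state vectors from which he survives $k$ traversals. These finite sets decrease and stabilize at a set $S$ containing the initial vector. From $S$, he can secure exiting with a vector in $S$. Repeating this, he either wins within a traversal or visits $z$ infinitely often. In both cases he wins $G$. ∎

**Lemma 12.** *If there is no reachability 2-fuse, private reachability games are in PSPACE.*

*Proof.* Suppose Player 1 wins from a nonterminal vertex $u$. Consider the fragment with entry $u$ that exits on returning to $u$. He can reach $\top$ in a bounded number of steps, so Player 2 cannot survive arbitrarily many traversals. Hence she cannot survive even one. Thus he wins without returning to $u$.

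After the first step, replace $u$ by $\bot$ and repeat the argument with the current states as initial states. By induction, he wins without repeating any nonterminal vertex. Whether he can do so is decidable in alternating polynomial time, which equals PSPACE. ∎

## 6. When freezing is valid

**Proof of Theorem 2(c).** Fix weights $w:V\to\mathbb Z$. Suppose Player 1 has a positional strategy in the frozen game under which every reachable cycle has nonnegative weight. Let $H$ be the graph of the reachable vertices of $V$ and the steps that this strategy allows.

Let $\varphi(v)$ be the least weight of a finite path in $H$ from $v$, not counting its last vertex. Put $\varphi=-\infty$ outside $H$. Every edge $v\to v'$ of $H$ satisfies
$$\varphi(v')\ge\varphi(v)-w(v). \tag{3}$$

For each pawn $p$, put $r_p=\varphi\circ s_p$. This is where privacy is used. Let $q_p^0$ and $q_p$ be its initial and current states. In the real game, Player 1 follows his frozen strategy at ordinary vertices and uses (∗), with $r=r_p$, at calls of $p$. This maintains
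$$\mathrm{val}_{r_p}(q_p,b)\ge \mathrm{val}_{r_p}(q_p^0,b)\qquad\text{for all }p,b. \tag{4}$$

At a call vertex $v$ of $H$ with input $a$, the frozen strategy shows that $\mathrm{val}_{r_p}(q_p^0,a)\ge\varphi(v)-w(v)$. Hence every real step satisfies (3), and the play stays among the vertices of $H$. Summing (3) shows that partial weight sums are bounded below, and that every cycle formed from steps of the play has nonnegative weight.

For mean payoff, apply this to a positional winning strategy of Player 1. If Player 2 wins the frozen game, use the mirror argument with weights $-nw-1$, where $n=|V|$. She then keeps the upper limit of the averages of $w$ at most $-1/n$.

For parity, use the standard weights $w(v)=(-n)^{\mathrm{priority}(v)}$, where we may assume $n\ge2$. A simple cycle has nonnegative weight exactly when its largest priority is even. So the argument applies to any positional frozen winning strategy of Player 1. In the real play, the largest recurring priority lies on a simple cycle of recurring steps, and is therefore even. The argument for Player 2 is symmetric. ∎

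**Lemma 13.** *A symmetric, durable, forward stable mechanism freezes for reachability.*

*Proof.* Let $Z$ be Player 2's winning region in the frozen game. By the mirror image of durability, at every call in $Z$ she can force the token to remain in $Z$ while retaining that power at all call vertices in $Z$. So she wins the real game from $Z$.

Outside $Z$, let $-\varphi(v)$ be the least number of steps in which Player 1 can force $\top$ in the frozen game. Put $\varphi=-\infty$ on $Z$, and $r_p=\varphi\circ s_p$. With the token at $v$, he maintains the inequality in (4) for those $p,b$ with $\mathrm{val}_{r_p}(q_p^0,b)>\varphi(v)$.

At an ordinary nonterminal vertex, his frozen strategy increases $\varphi$. At a call $v$ with input $a$, we have $\mathrm{val}_{r_p}(q_p^0,a)=\varphi(v)+1$, so the invariant applies to $a$. Forward stability gives a successor $v'$ with $\varphi(v')>\varphi(v)$, without lowering any value that exceeds $\varphi(v')$. The invariant is preserved, and he reaches $\top$. ∎

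## 7. Proof of Theorem 2(a) and (b)

For symmetric $M$, every parity game or fragment has a *dual* in which the players' roles are exchanged. To form it, exchange owners and terminals, apply the symmetry of $M$, and add 1 to all nonterminal priorities.

**(a)** Suppose $M$ does not freeze for parity. By duality, some game is lost by Player 1 although he wins its frozen game. Lemma 11 gives a reversal or a fuse. Duality gives the same kind of object for the other player.

By Lemma 10, both kinds of flag exist. Lemmas 5, 7 and 9 now give the stated complexities.

**(b)** If $M$ is durable and forward stable, it freezes by Lemma 13. Otherwise, we construct a reachability 2-reversal.

*Case 1: $M$ is not durable.* Take a violation $r,q,a$, and put $B=\{b:\mathrm{val}_r(q,b)=1\}$. Build a fragment with one pawn in state $q$. At the entry, Player 2 chooses an input in $B$. Exits with $r(x)=1$ leave the fragment, and the others lead to $\bot$.

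Player 1 survives once. However, Player 2 can choose $a$ first, and force either $\bot$ or a state in which some $b\in B$ has value 0. In the latter case she chooses $b$ next and wins. So the fragment is a 1-fuse.

Its dual is a 2-fuse. Since it has no nonterminal cycles, we can reset its nonterminal priorities to 1 and obtain a reachability fragment. Lemma 10(3) gives both reversals.

*Case 2: $M$ is durable but not forward stable.* Take a violation $r,q,a$, and put $g(b)=\mathrm{val}_r(q,b)$. Build a game with one pawn in state $q$ and a call vertex $c_b$ for each input $b$. If $r(x)<g(a)$, exit $x$ leads to $\bot$. Otherwise it leads to a vertex where Player 2 chooses $\top$ or any $c_b$ with $g(b)>r(x)$.

Player 1 wins the frozen game from $c_a$. At $c_b$ he forces $r(x)\ge g(b)$, so the values $g(b)$ of successive calls strictly increase.

In the real game, Player 2 can force the first outcome $(x,q')$ either to lead to $\bot$, or to satisfy
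$$g(b)>r(x)\quad\text{and}\quad \mathrm{val}_r(q',b)<g(b)\qquad\text{for some }b.$$
In the latter case she moves to $c_b$. There she can force an exit $y$ with $r(y)<g(b)$. By the mirror image of durability, she can do so on every repetition of that call. Each such exit leads to $\bot$ or lets her return to $c_b$. So she wins, and Lemma 11 gives a reachability 2-reversal.

*Conclusion.* In both cases $M$ does not freeze. Otherwise the three defining properties of the reversal would hold in its frozen game (for the third, replace $u$ by $\top$). That is impossible in an ordinary game.

Lemma 10 gives a 2-flag and a 1-fuse, so the problem is PSPACE-hard by Lemma 7. If $\Gamma(M)$ is acyclic, or there is no reachability 2-fuse, the problem is in PSPACE by Lemma 5 or Lemma 12. Otherwise, Lemma 10 gives both flags, and Lemmas 9 and 5 give EXPTIME-completeness. ∎

## 8. Proof of Theorem 3

**(a)** For each vertex $v$ of the pawn game, create call vertices $(v,\mathrm{in},i)$, which call pawn $v$ with input $i$. Exit $j$ leads to an ordinary Player $j$ vertex $(v,\mathrm{out},j)$. Its successors are the vertices $(u,\mathrm{in},j)$ for the edges $v\to u$.

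All these vertices inherit the priority or weight of $v$. Start at $(v_0,\mathrm{out},j)$, where $j$ controls $v_0$. With the mechanism from Section 2, this private game describes optional grabbing restricted to the pawn under the token.

The mechanism is symmetric, and its values are:

| State | Input 1 | Input 2 |
|---|---|---|
| 1 | $\min(r(1),r(2))$ | $r(1)$ |
| 2 | $r(2)$ | $\max(r(1),r(2))$ |

A change from state 1 to state 2 never lowers a value. Player 1 needs to grab only when $r(1)>r(2)$, and then the two rows coincide. Hence the mechanism is stable.

In [AGG], a player may also grab a pawn away from the token. Player 1's strategy from Theorem 2(c) never does so. Such a grab by Player 2 changes a state from 1 to 2, and therefore preserves (4). The mirror statement holds for her strategy. So the original pawn game has the same winner as the frozen game.

**(b)** Both mechanisms are symmetric. In each, Player 1 can force a specified exit in one state but not in the other, and every call changes the state. Thus neither is durable, and the two states lie in different classes.

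Now grow an up-set from $\emptyset$ to $O\times Q$, one outcome at a time. The formula for a state becomes true when some atom of that formula is added, and this atom contains the other state. Hence $\Gamma(M)$ is a 2-cycle. Theorem 2(b) gives EXPTIME-completeness.

**(c)** Here only Player 1 grabs, optionally after each move, and at most $k$ times in total. Membership in PSPACE is proved in [AGG]. Hardness needs only a small change to their reduction for overlapping ownership.

Given a QBF with $n$ variables, put $k=n$. Player 1 initially holds a pawn $E$. Player 2 holds a pawn $A$ and one pawn for each literal.

For each variable in order, there is a choice vertex, owned by $E$ if the variable is existential and by $A$ otherwise. It leads to two literal vertices. Each is owned by its literal's pawn and has edges to $\bot$ and to the next stage.

After the last variable, an $A$-vertex selects a clause, and an $E$-vertex selects a literal in it. The token then reaches a second vertex of that literal's pawn, with successors $\top$ and $\bot$. Pawn $E$ owns the terminals.

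If the QBF is true, Player 1 follows the existential strategy, grabs each chosen literal on arrival, and wins.

If it is false, Player 2 follows the universal strategy and moves to $\bot$ whenever possible. To pass all $n$ stages, Player 1 must spend all his grabs on the $n$ chosen literals. Player 2 therefore keeps $A$ and all false literals. She selects a false clause and wins. ∎

## 9. Limits of the classification

Symmetry cannot be dropped from Theorem 2 unless coNP equals P or PSPACE.

**Proposition 14.** *For some mechanism, private reachability games are coNP-complete.*

*Proof.* Take states $\{*,0,1\}$, inputs $\{0,1\}$ and exits $\{g,h\}$. For $a,c\in\{0,1\}$, put
$$\delta(*,a)=(g,0)\wedge(g,1),\qquad \delta(c,c)=(g,c),\qquad \delta(c,1-c)=(g,c)\vee(h,c).$$

*Hardness.* Given a CNF formula, give each variable a pawn in state $*$. Player 1 chooses a clause, and Player 2 chooses a literal in it. Its pawn is called with the value that makes the literal true. Exit $g$ returns to the start, and exit $h$ leads to $\top$.

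A satisfying assignment gives Player 2 a winning strategy. If there is none, Player 1 cycles through the clauses. Once the states stop changing, some clause gives him exit $h$.

*Membership.* Consider two simplification rules.

1. If a $*$-pawn has $g$-successor $\bot$, replace its calls by $\bot$.
2. Choose a nonempty set $R$ of nonterminal vertices, and states in $\{0,1\}$ for the $*$-pawns called in $R$. If with these states Player 2 can stay in $R\cup\{\bot\}$ from every vertex of $R$, replace $R$ by $\bot$.

Both rules preserve the winner. This is clear for the first. For the second, the $g$-successor of each affected pawn lies in $R\cup\{\bot\}$. Player 2 can therefore choose the prescribed state at that pawn's first call, and remain in $R\cup\{\bot\}$ once she has entered it.

Suppose Player 2 wins from a nonterminal start and rule 1 removes nothing. Fix a winning strategy for her. Among consistent histories ending at nonterminal vertices, take one with the fewest $*$-pawns. No consistent continuation calls a pawn still in state $*$, since the next vertex would be nonterminal with fewer such pawns. So the nonterminal vertices visited from this point on, with the current states, satisfy rule 2.

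Thus she wins exactly when at most $|V|$ rule applications turn the start into $\bot$. Such a sequence is a polynomially checkable certificate. ∎

Two further limitations remain. First, the criteria in Theorem 1 and the freezing criterion in Theorem 2(b) are decidable, but I do not prove decidability of freezing for parity or of the existence of a 2-fuse. Second, the classification concerns local mechanisms, with fixed-owner vertices available. It does not settle OVPP always-grabbing or overlapping grabbing-or-giving from [AGG], where transfers away from the token can be compulsory.
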